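\documentclass[11pt]{article}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage{booktabs}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\Rstar}{R^{*}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rd}[1]{\lfloor #1\rfloor_G}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{The Cost of Coarse Price Discrimination:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Jin and Li show that, in large markets, the worst-case ratio of optimal revenue to the revenue from $L$ posted prices converges to a constant $C_L^\star$ defined by a deterministic market with budgets. We give a short proof of their theorem. It rests on a price floor read directly from the buyers' revenue curves, and it uses only Myerson's revenue formula, concavity, and Chebyshev's inequality. The argument allows any arrival order and improves the finite-market error. We also replace their separate estimates of $C_L^\star$ by one exact calculation: $C_L^\star=1+1/m(L-1)$, where $m(x)$ is the expected number of uniform draws from $(0,1)$ needed for their sum to exceed $x$.
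\end{abstract}

\section{Introduction}\label{sec:intro}

A seller who knows much about her customers may still post only a few prices. When stock is scarce, this restriction is costly, because customers pooled at a low price consume inventory that could have earned more. \citet{JinLi26b} identify the cost in markets where every buyer is replaceable. As competition strengthens and stock then grows, the worst-case ratio of optimal revenue to $L$-price revenue tends to the corresponding ratio $C_L^\star$ in an auxiliary market without uncertainty. The limit is unchanged when the benchmark is personalized posted pricing.

We give a shorter proof of this result (Theorem~\ref{thm:main}). An auxiliary buyer spends the same amount at every price she accepts, whereas a real buyer may spend less after a price cut. The task is to control this difference. Jin and Li set a threshold at a quantile of the $k$-th highest marginal revenue, where $k$ is the stock. They solve an ex-ante program penalized at that threshold, bound the capacity it leaves unused, prove two additive bounds on each buyer's shortfall, and combine these across buyers by Cauchy--Schwarz.

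Our argument starts from the property one would like to have. We define a price floor from the individual revenue curves so that a price cut that stays above the floor costs each buyer at most a small \emph{fraction} of her spending. This takes one application of concavity. The large-market assumption is then used once, for the single buyer who determines the floor. She is replaceable only if her rivals almost always fill the stock above the floor, so the optimal auction earns little below it. The auction's own winning probabilities supply the auxiliary market. No program has to be solved and no errors have to be aggregated.

Sharpness also simplifies. We describe auxiliary revenue by payments and prices, without ranking budgets, and turn an arbitrary auxiliary instance into a large market by splitting its buyers. This removes the need for canonical plans, special extremal profiles, baseline buyers, and a rearrangement argument. Sections~\ref{sec:upper} and~\ref{sec:lower} contain both directions in full.

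The value of the constant is a separate question. Jin and Li compute $C_1^\star$ and $C_2^\star$, bound $C_L^\star$ for $L\ge3$, and leave its exact value open. One rounding lemma handles all $L$ together and gives the exact value (Proposition~\ref{prop:constant}). For example, three prices secure $82.4\%$ of optimal revenue in the limit, and no larger share can be guaranteed.

\subsection{Related literature}\label{sec:related}

The closest work is \citet{JinLi26b}. The model, the auxiliary market, and Theorem~\ref{thm:main} are theirs, as are several ideas used below. They treat ex-ante revenues as budgets, combine the removal-loss identity~\eqref{eq:removal} with independence, and obtain sharpness from truncated equal-revenue buyers. In evaluating $C_L^\star$, they reduce the trade-off between exclusion and pooling to a one-dimensional approximation problem and use a randomly shifted grid. We prove everything we need from these ideas and invoke none of their results. What is new here is the choice of floor, the direct comparisons it permits, and the exact solution of the approximation problem. An earlier paper, \citet{JinLi26a}, treats one price under the stronger assumption that each buyer's stand-alone revenue is small.

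The remaining tools are familiar. Marginal revenue comes from \citet{Myerson81} and \citet{BulowRoberts89}. \citet{ChawlaHMS10} and \citet{Yan11} build posted prices from the winning probabilities of the optimal auction. Bounding a concave revenue curve below by a triangle is central to \citet{AlaeiHNPY19}. Holding expected demand slightly below stock and applying concentration is a standard device in multi-unit prophet inequalities \citep{HajiaghayiKS07}. The one-point case of our rounding lemma is the minimax-regret pricing result of \citet{BergemannSchlag08}, and $m$ is the classical renewal function of the uniform distribution \citep{Feller71}.

\section{Model}\label{sec:model}

There are $k$ identical units and finitely many risk-neutral buyers with unit demand and quasilinear utility. Their private values $v_i\ge0$ are independent, with known distributions $F=(F_i)$ and finite means.

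\subsection{Prices and benchmarks}

A posted-price mechanism gives each buyer either one price or no offer, before values are drawn. Buyers are served from the highest price downward while stock lasts, and a buyer accepts when her value is at least her price. The supremum of expected revenue is $\LP_L(F)$ when at most $L$ distinct prices are allowed and $\LP_\infty(F)$ when there is no limit. Let $\Rstar(F)$ be the supremum over all Bayesian incentive compatible, interim individually rational mechanisms that never sell more than $k$ units. Thus $\LP_L\le\LP_\infty\le\Rstar$.

\subsection{Revenue curves and large markets}

Put $D_i(p):=\Pr(v_i\ge p)$. The \emph{revenue curve} is $R_i(q):=q\sup\{p\ge0:D_i(p)\ge q\}$ for $q\in(0,1]$, with $R_i(0):=0$. Since $D_i$ is nonincreasing and left-continuous,
\begin{equation}\label{eq:quantile}
D_i(p)\ge q\quad\Longleftrightarrow\quad R_i(q)\ge pq
\qquad(p>0,\ 0<q\le1).
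\end{equation}
Buyer $i$ is \emph{regular} if $R_i$ is concave. A market is \emph{$\eps$-large} if $\Rstar(F)-\Rstar(F_{-i})\le\eps\Rstar(F)$ for all $i$, where $F_{-i}$ omits buyer $i$ and keeps the stock. The class $\cF_k(\eps)$ consists of the $\eps$-large markets with stock $k$, regular buyers, and $\Rstar(F)>0$.

We use one result from auction theory \citep{Myerson81,BulowRoberts89}. For a regular buyer with finite mean, $R_i(q)=\int_0^q\varphi_i$ for a nonincreasing function $\varphi_i$, her marginal revenue. Let $Y_i:=\max\{\varphi_i(U_i),0\}$, where the $U_i$ are independent and uniform on $(0,1)$. \emph{Myerson's formula states that $\Rstar(F)$ is the expected sum of the $k$ largest $Y_i$}, with missing terms counted as zero.

Let $T_i$ be the $k$-th largest of these variables among buyers other than $i$. Adding buyer $i$ raises the sum of the $k$ largest by $(Y_i-T_i)_+$, so
\begin{equation}\label{eq:removal}
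\Rstar(F)-\Rstar(F_{-i})=\E[(Y_i-T_i)_+].
\end{equation}

\section{The Auxiliary Cost of Coarse Pricing}\label{sec:auxiliary}

\subsection{Budgets and plans}

An \emph{auxiliary instance} $I$ has a divisible capacity $K>0$ and a nonempty finite set of buyers, each with a known per-unit value $w_i>0$ and a budget $\beta_i>0$. A \emph{plan} specifies payments $y_i$ and, for the buyers with $y_i>0$, prices $p_i$ such that
\[
0\le y_i\le\beta_i,\qquad 0<p_i\le w_i,\qquad \sum_{i:\,y_i>0}\frac{y_i}{p_i}\le K.
\]
Its revenue is $\sum_iy_i$. It is an \emph{$L$-plan} if it uses at most $L$ distinct prices. Let $\LP^X_L(I)$ and $\LP^X_\infty(I)$ be the supremum revenues of $L$-plans and of all plans, and set
\[
C_L^\star:=\sup_I\frac{\LP^X_\infty(I)}{\LP^X_L(I)}.
\]

This is the constant of \citet{JinLi26b}. Their auxiliary seller assigns prices and collects the budgets of accepting buyers from the highest price downward until capacity runs out. The outcome of such a policy is a plan. Conversely, at the prices of any plan, that order of service is the greedy solution of a fractional knapsack problem and collects at least the plan's revenue.

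\subsection{The exact constant}

Let $m(x)$ be the expected number of independent uniform draws from $(0,1)$ needed for their sum to exceed $x$.

\begin{proposition}[Exact auxiliary ratio]\label{prop:constant}
For every $L\ge1$,
\[
C_L^\star=1+\frac1{m(L-1)}.
\]
In particular, $C_1^\star=2$, $C_2^\star=1+1/e$, and $C_3^\star=1+1/(e^2-e)$. For $L\ge2$, the constant lies between $1+1/(2L-1)$ and $1+1/(2L-2)$.
\end{proposition}

Appendix~\ref{app:constant} gives the proof. The proof of Theorem~\ref{thm:main} uses only the definition of $C_L^\star$ and does not depend on its value.

\section{Guarantees in Large Markets}\label{sec:results}

\subsection{The limiting ratio}

\begin{theorem}[\citealp{JinLi26b}]\label{thm:main}
For each $L\ge1$,
\[
\lim_{k\to\infty}\,\lim_{\eps\downarrow0}\,\sup_{F\in\cF_k(\eps)}\frac{\Rstar(F)}{\LP_L(F)}
=\lim_{k\to\infty}\,\lim_{\eps\downarrow0}\,\sup_{F\in\cF_k(\eps)}\frac{\LP_\infty(F)}{\LP_L(F)}
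=C_L^\star.
\]
\end{theorem}

Table~\ref{tab:shares} lists the resulting revenue shares.

\begin{table}[ht]
\centering
\begin{tabular}{@{}cccc@{}}
\toprule
$L$ & $m(L-1)$ & exact share $1/C_L^\star$ & guarantee of Jin and Li\\
\midrule
$1$ & $1$ & $50.0\%$ & $50.0\%$\\
$2$ & $e$ & $73.1\%$ & $73.1\%$\\
$3$ & $e^2-e$ & $82.4\%$ & $80.0\%$\\
$4$ & $e^3-2e^2+e/2$ & $87.0\%$ & $85.7\%$\\
$5$ & $\approx8.667$ & $89.7\%$ & $88.9\%$\\
$10$ & $\approx18.667$ & $94.9\%$ & $94.7\%$\\
\bottomrule
\end{tabular}
\caption{Worst-case share of optimal revenue earned by $L$ prices in the limit.}
\label{tab:shares}
\end{table}

\subsection{Bounds at finite stock}

The theorem follows from two bounds at fixed $k$ and $\eps$. In both, the loss from uncertain purchases is the factor
\[
\rho_k:=(1-k^{-1/3})^2.
\]

\begin{proposition}[Finite-market guarantee]\label{prop:upper}
Let $\eps>0$ satisfy $\delta:=\sqrt{k\eps}<1$. Every $F\in\cF_k(\eps)$ has
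\[
\LP_L(F)\ge\rho_k\,\frac{1-\delta}{1+\delta}\,\frac{\Rstar(F)}{C_L^\star}.
\]
\end{proposition}

\begin{proposition}[Sharpness]\label{prop:lower}
For every auxiliary instance $I$, every $k\ge2$, and every $\eps>0$, some $F\in\cF_k(\eps)$ has
\[
\frac{\LP_\infty(F)}{\LP_L(F)}\ge\rho_k\,\frac{\LP^X_\infty(I)}{\LP^X_L(I)}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k\ge2$ and $0<k\eps<1$, the two propositions give
\[
\rho_kC_L^\star
\le\sup_{F\in\cF_k(\eps)}\frac{\LP_\infty(F)}{\LP_L(F)}
\le\sup_{F\in\cF_k(\eps)}\frac{\Rstar(F)}{\LP_L(F)}
\le\frac{C_L^\star}{\rho_k}\cdot\frac{1+\sqrt{k\eps}}{1-\sqrt{k\eps}}.
\]
Both suprema are monotone in $\eps$, so their limits as $\eps\downarrow0$ exist and lie in $[\rho_kC_L^\star,\,C_L^\star/\rho_k]$. Finally, $\rho_k\to1$.
\end{proof}

\section{Proof of the Finite-Market Guarantee}\label{sec:upper}

Fix $F\in\cF_k(\eps)$ and write $\Rstar:=\Rstar(F)$. With $\delta=\sqrt{k\eps}$, define the \emph{price floor}
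\begin{equation}\label{eq:floor}
a:=\max_i\ \max_{q\in[0,1]}\frac{R_i(q)}{q+\delta}.
\end{equation}
The maximum is attained by continuity, and it is positive because $\Rstar>0$.

\subsection{Spending above the floor}

Above the floor, a real buyer spends nearly as much as an auxiliary buyer.

\begin{lemma}[Price cuts]\label{lem:cut}
Let $0<x\le1$ and $0<r\le R_i(x)$. If $a\le p\le r/x$, then $pD_i(p)\ge r/(1+\delta)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:floor}, $px\le r\le a(x+\delta)\le p(x+\delta)$. Hence $r/p=x+\delta s$ for some $s\in[0,1]$. At $t:=(x+\delta s)/(1+\delta)$, concavity gives
\[
R_i(t)\ge\frac{R_i(x)+\delta R_i(s)}{1+\delta}\ge\frac r{1+\delta}=pt.
\]
By~\eqref{eq:quantile}, $pD_i(p)\ge pt=r/(1+\delta)$.
\end{proof}

Competition ensures that almost all optimal revenue is earned above the floor.

\begin{lemma}[Revenue above the floor]\label{lem:floor}
There are numbers $x_i\in[0,1]$ and $r_i$ such that
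\[
\sum_ix_i\le k,\qquad ax_i\le r_i\le R_i(x_i),\qquad \sum_ir_i\ge(1-\delta)\Rstar.
\]
\end{lemma}

\begin{proof}
Let buyer $i_0$ and quantile $q$ attain~\eqref{eq:floor}, and write $T:=T_{i_0}$. Then
\[
\E[(Y_{i_0}-a)_+]\ge\int_0^q(\varphi_{i_0}-a)=R_{i_0}(q)-aq=\delta a.
\]
Since $T$ is independent of $Y_{i_0}$, identity~\eqref{eq:removal} gives
\[
\eps\Rstar\ge\E[(Y_{i_0}-T)_+]\ge\delta a\,\Pr(T\le a).
\]
As $k\eps=\delta^2$, this says that $ka\,\Pr(T\le a)\le\delta\Rstar$.

Select the $k$ largest $Y_i$, breaking ties by index, and discard those below $a$. Let $W$ be the set of buyers who remain, and put
\[
x_i:=\Pr(i\in W),\qquad r_i:=\E[Y_i\,\ind{i\in W}].
\]
Nothing is discarded when $T>a$, and the discarded terms never total more than $ka$. Myerson's formula therefore gives $\sum_ir_i\ge\Rstar-ka\,\Pr(T\le a)\ge(1-\delta)\Rstar$. The bounds $\sum_ix_i\le k$ and $r_i\ge ax_i$ are immediate. Lastly, $r_i$ is the integral of the nonincreasing function $\varphi_i(U_i)$ over an event of probability $x_i$, so $r_i\le\int_0^{x_i}\varphi_i=R_i(x_i)$.
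\end{proof}

\subsection{Selling under the stock constraint}

The next lemma applies to any market with independent values.

\begin{lemma}[Uncertain purchases]\label{lem:stock}
Suppose some buyers are given prices $p_i>0$ and targets $0<z_i\le D_i(p_i)$ with $\sum_iz_i\le k$. Offering these prices to a suitable fixed subset of them earns at least $\rho_k\sum_ip_iz_i$ in expectation, whatever the order of service.
\end{lemma}

\begin{proof}
Put $\gamma:=k^{-1/3}$. Independently across buyers, make the offer to $i$ with probability $(1-\gamma)z_i/D_i(p_i)$. Call her \emph{active} if she has an offer and $v_i\ge p_i$. These events are independent and have probabilities $(1-\gamma)z_i$.

The number of active buyers other than $i$ has mean at most $(1-\gamma)k$ and variance at most $k$. By Chebyshev's inequality, it reaches $k$ with probability at most $k/(\gamma k)^2=\gamma$. An active buyer with fewer than $k$ active rivals is served in every order. Such buyers alone pay at least $(1-\gamma)^2\sum_ip_iz_i$ in expectation. Fix a set of offers for which their expected payment is at least this average.
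\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Take $x_i$ and $r_i$ from Lemma~\ref{lem:floor}. Let $I$ have capacity $k$ and, for each $i$ with $x_i>0$, a buyer with budget $r_i$ and value $w_i:=r_i/x_i\ge a$. Charging every buyer her value uses $\sum_ix_i\le k$ units, so
\[
\LP^X_\infty(I)=\sum_ir_i\ge(1-\delta)\Rstar.
\]
Consider any $L$-plan $(y,p)$ for $I$. Raising every price below $a$ to $a$ leaves an $L$-plan, so we may assume $a\le p_i\le w_i$. For the buyers with $y_i>0$, put $z_i:=y_i/[(1+\delta)p_i]$. Then $\sum_iz_i\le k$, and $z_i\le D_i(p_i)$ by Lemma~\ref{lem:cut} and $y_i\le r_i$. Lemma~\ref{lem:stock} yields $\LP_L(F)\ge\rho_k\sum_iy_i/(1+\delta)$. Taking the supremum over $L$-plans,
\[
\LP_L(F)\ge\frac{\rho_k}{1+\delta}\,\LP^X_L(I)
\ge\frac{\rho_k}{1+\delta}\,\frac{(1-\delta)\Rstar}{C_L^\star}.\qedhere
\]
\end{proof}

\section{Markets Matching the Auxiliary Ratio}\label{sec:lower}

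Splitting an auxiliary budget among many buyers with equal-revenue demand preserves aggregate spending and makes each buyer negligible.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Multiplying capacity and all budgets by one constant leaves the auxiliary ratio unchanged, so assume $K=k$. Take an integer $N\ge k$. Form $F$ by replacing each auxiliary buyer $g$ with a group of $N$ independent buyers whose demand is
\[
D_g(p):=\min\Bigl\{1,\frac{\beta_g}{Np}\Bigr\}\quad\text{for }0<p\le w_g,
\qquad D_g(p):=0\quad\text{for }p>w_g.
\]
Their values are bounded, and their revenue curve $\min\{w_gq,\beta_g/N\}$ is concave.

\emph{Unrestricted prices.} Given any plan $(y,p)$, assign each member of a paying group $g$ the price $p_g$ and the target $y_g/(Np_g)$. This target is at most $D_g(p_g)$ because $y_g\le\beta_g$ and $y_g/p_g\le k\le N$. The targets sum to at most $k$, so Lemma~\ref{lem:stock} gives $\LP_\infty(F)\ge\rho_k\LP^X_\infty(I)$.

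\emph{At most $L$ prices.} Fix a mechanism with at most $L$ prices, and let $y_g$ be the total expected payment of group $g$. Since $pD_g(p)\le\beta_g/N$ at every price, $y_g\le\beta_g$. If $y_g>0$, let $p_g$ be the highest of the mechanism's prices not exceeding $w_g$. The group pays at most $p_g$ per unit, so it receives at least $y_g/p_g$ units in expectation. Hence $\sum_gy_g/p_g\le k$, and $(y,p)$ is an $L$-plan. This proves $\LP_L(F)\le\LP^X_L(I)$.

\emph{Largeness.} By~\eqref{eq:removal}, removing a member $i$ of group $g$ costs at most $\E[Y_i]\le\beta_g/N$. Meanwhile $\Rstar(F)\ge\rho_k\LP^X_\infty(I)$, a positive bound independent of $N$. Thus $F\in\cF_k(\eps)$ once $N$ is large.
\end{proof}

\section{Discussion}\label{sec:discussion}

\citet{JinLi26b} ask whether their guarantees survive when the seller cannot choose the order of service. They do. The offers in Lemma~\ref{lem:stock} work in every order, even one that depends on the values, and no order earns more than decreasing price order. Both propositions and the theorem therefore hold when posted prices are evaluated under the worst arrival order.

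When higher prices do have priority, a known inequality improves $\rho_k$. Put $c_k:=1-k^k/(e^kk!)$. \citet{Yan11} proves that, if independent events with probabilities $z_i$ and weights $p_i\ge0$ satisfy $\sum_iz_i\le k$, then the expected sum of the $k$ largest weights among the events that occur is at least $c_k\sum_ip_iz_i$. Making offers with probabilities $z_i/D_i(p_i)$ thus replaces $\rho_k$ by $c_k$ in both propositions. Since $C_L^\star/c_k\le4$, we obtain
\[
\frac{\Rstar(F)}{\LP_L(F)}\le\frac{C_L^\star}{c_k}+16\sqrt{k\eps}
\qquad\text{for }F\in\cF_k(\eps)\text{ and }k\eps\le\tfrac14,
\]
the case $\eps=0$ following by a limit. This implies the finite-market bound of Jin and Li, whose error term is $8(2+\sqrt2)(k\eps)^{1/3}$.

Appendix~\ref{app:quasi} recovers their extension to quasi-regular distributions. We do not determine the sharp ratio at a fixed stock, and we do not claim that the square-root rate is best possible.

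\appendix
\numberwithin{lemma}{section}
\numberwithin{proposition}{section}

\section{Evaluating the Auxiliary Constant}\label{app:constant}

The function $m$ is finite and nondecreasing, vanishes for $x<0$, and has $m(0)=1$. Conditioning on the first draw gives
\begin{equation}\label{eq:renewal}
m(x)=1+\int_{x-1}^xm(t)\,dt\qquad(x\ge0).
\end{equation}
Hence $m$ is continuous on $[0,\infty)$, and at noninteger $x>0$,
\begin{equation}\label{eq:delay}
m'(x)=m(x)-m(x-1).
\end{equation}
By~\eqref{eq:renewal} this derivative is at least one, so $m$ is strictly increasing on $[0,\infty)$. Solving~\eqref{eq:delay} on successive unit intervals gives
\[
m(x)=\sum_{i=0}^{\lfloor x\rfloor}\frac{(i-x)^i}{i!}\,e^{x-i},
\]
so $m(1)=e$ and $m(2)=e^2-e$. By Wald's identity, $m(x)/2$ equals $x$ plus the expected overshoot of the sum beyond $x$. Given the draws before the last, the overshoot is uniform on an interval $(0,c)$ with $c\le1$. Therefore $2x\le m(x)\le2x+1$. It remains to prove the formula for $C_L^\star$.

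\subsection{Rounding down to a grid}

Put $j:=L-1$ and $M:=m(j)$. A \emph{grid} is a set $G\subset[0,1)$ with at most $j$ points. For $\theta\in[0,1]$, let $\rd{\theta}$ be the largest element of $G\cup\{0\}$ not exceeding $\theta$.

\begin{lemma}[Minimax rounding loss]\label{lem:round}\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Some random grid $G$ has $\E\rd{\theta}\ge\theta-1/M$ for every $\theta\in[0,1]$.
\item Some random variable $\Theta\in[1/M,1]$ has $\E\rd{\Theta}\le\E\Theta-1/M$ for every grid $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Draw $\xi$ uniformly from $(0,1)$ and take $G:=\{m(\xi+\ell)/M:\ell=0,\dots,j-1\}$. The claim is trivial for $\theta<1/M$. Otherwise $\theta=m(x)/M$ for some $x\in[0,j]$. The point $x'$ of $\xi+\mathbb Z$ in $(x-1,x]$ is uniform on that interval, and $m(x')/M$ is an element of $G\cup\{0\}$ not exceeding $\theta$. By~\eqref{eq:renewal}, its mean is $\theta-1/M$.

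(ii) Let $X\in[0,j]$ satisfy $\Pr(X\ge x)=m(j-x)/M$ for $x\ge0$, and put $\Theta:=m(X)/M$. The only atom of $X$ is at $j$. By~\eqref{eq:delay}, its density at noninteger $x\in(0,j)$ is
\[
f(x)=\frac{m'(j-x)}M=\Pr(x\le X<x+1).
\]
For $x\in[0,j]$, define
\[
H_x:=\bigl(m(x)-m(X-1)\bigr)_+\,\ind{x\le X},\qquad h(x):=\E H_x.
\]
We claim that $h$ is constant. As a function of $x$, $H_x$ is continuous except for a jump just to the right of $X$. Since $X$ has no atom below $j$, bounded convergence makes $h$ continuous on $[0,j]$. Moreover,
\[
h(x)=\int_{[x,x+1)}\bigl(m(x)-m(y-1)\bigr)\,\Pr(X\in dy),
\]
and the integrand vanishes at $y=x+1$. At noninteger $x$, Leibniz's rule and~\eqref{eq:delay} give
\[
h'(x)=m'(x)\,\Pr(x\le X<x+1)-\bigl(m(x)-m(x-1)\bigr)f(x)=0.
\]
This proves the claim. Integrating over $[0,j]$, and using~\eqref{eq:renewal} and $m=0$ on negative arguments, we find that the constant $h\ge0$ satisfies
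\[
jh=\E\int_{X-1}^X\bigl(m(x)-m(X-1)\bigr)\,dx=\E\,m(X)-1-\E\,m(X-1).
\]

Now fix a grid. Raising its points below $1/M$ to $1/M$ cannot lower $\rd{\Theta}$, so assume its points are $m(x_\ell)/M$ with $x_\ell\in[0,j]$. Then $M\rd{\Theta}$ is either zero or $m(x_\ell)$ for some $x_\ell\le X$. In both cases,
\[
M\rd{\Theta}\le m(X-1)+\sum_\ell H_{x_\ell}.
\]
Taking expectations gives $M\,\E\rd{\Theta}\le\E\,m(X-1)+jh=M\,\E\Theta-1$.
\end{proof}

\subsection{From grids to prices}

\begin{proof}[Proof of Proposition~\ref{prop:constant}]
\emph{Upper bound.} Take any plan with revenue $B>0$. Reduce its payments, starting from the lowest-value buyers, until the remaining payments $y_i$ total $b:=BM/(M+1)$. Let $w$ be the lowest value among buyers who still pay. Each of the $B-b=b/M$ forgone dollars used at least $1/w$ units, so
\[
\sum_i\frac{y_i}{w_i}\le K-\frac b{Mw}.
\]
For each buyer who still pays, put $\theta_i:=1-w/w_i\in[0,1)$ and charge $p_i:=w/(1-\rd{\theta_i})\le w_i$, where $G$ is the random grid of Lemma~\ref{lem:round}(i). At most $j+1=L$ prices are used, and
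\[
\E\Bigl[\frac1{p_i}-\frac1{w_i}\Bigr]=\frac{\theta_i-\E\rd{\theta_i}}w\le\frac1{Mw}.
\]
Thus $\E\sum_iy_i/p_i\le K$, and some grid yields an $L$-plan with revenue $b$. Hence $C_L^\star\le1+1/M$.

\emph{Lower bound.} Take $\Theta$ from Lemma~\ref{lem:round}(ii) and $0<\eta<1/M$. Let $\Theta'$ be the largest integer multiple of $\eta$ strictly below $\Theta$. It takes finitely many values, all in $(0,1)$. For each value $\theta$ taken with positive probability, create a buyer with budget $\Pr(\Theta'=\theta)$ and per-unit value $1/(1-\theta)$. Add a last buyer whose budget and value are both one, and set $K:=1-\E\Theta+1/M$.

The budgets of the first buyers total one. Collecting them at their values uses $1-\E\Theta'\le K-(1/M-\eta)$ units. Selling $1/M-\eta$ units to the last buyer gives $\LP^X_\infty\ge1+1/M-\eta$.

An $L$-plan in which the last buyer pays nothing earns at most one. In any other $L$-plan, some price is at most one, so the numbers $1-1/p$ for the prices $p>1$ form a grid $G$. The buyer associated with $\theta$ has $1-1/p_i\le\rd{\theta}$, and the last buyer has $1-1/p_i\le0$. Therefore
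\[
\sum_iy_i=\sum_i\frac{y_i}{p_i}+\sum_iy_i\Bigl(1-\frac1{p_i}\Bigr)
\le K+\E\rd{\Theta'}\le K+\E\Theta-\frac1M=1.
\]
Thus $\LP^X_L\le1$. Letting $\eta\downarrow0$ gives $C_L^\star\ge1+1/M$.
\end{proof}

\section{Extension to Quasi-Regular Buyers}\label{app:quasi}

Buyer $i$ is \emph{quasi-regular} if $R_i(q)/(1-q)$ is nondecreasing on $[0,1)$ \citep{FengJin25}. Every regular buyer has this property. As in \citet{JinLi26b}, we represent an ironed buyer by two auxiliary buyers.

\begin{proposition}
Proposition~\ref{prop:upper} and Theorem~\ref{thm:main} remain true when $\cF_k(\eps)$ is enlarged to allow quasi-regular buyers.
\end{proposition}

\begin{proof}
The markets in Section~\ref{sec:lower} belong to the larger class, so only Proposition~\ref{prop:upper} needs proof. Let $\bar R_i$ be the least concave majorant of $R_i$. Myerson's formula holds with $\varphi_i:=\bar R_i'$ \citep{Myerson81}. Define $a$ by~\eqref{eq:floor} using $\bar R_i$. The proof of Lemma~\ref{lem:floor} gives $x_i$ with $\sum_ix_i\le k$ and $\sum_i\bar R_i(x_i)\ge(1-\delta)\Rstar$. It also gives $x_i\le\Pr(Y_i\ge a)$, so $\varphi_i\ge a$ on $(0,x_i)$.

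Fix $i$ with $x_i>0$. Since $R_i$ is upper semicontinuous, $x_i$ is a convex combination $\omega_1q_1+\omega_2q_2$ of points where $R_i=\bar R_i$, with $\bar R_i$ affine between them and either $q_1=x_i=q_2$ or $q_1<x_i<q_2$. Hence $\varphi_i\ge a$ almost everywhere on $(0,q_2)$. For each $\ell$ with $\omega_\ell q_\ell>0$, create an auxiliary buyer with value $R_i(q_\ell)/q_\ell\ge a$ and budget $\omega_\ell R_i(q_\ell)$. Over all $i$, these budgets total $\sum_i\bar R_i(x_i)$, and collecting them at their values uses at most $k$ units.

Lemma~\ref{lem:cut} still holds for $x=q_\ell$ and $r=R_i(q_\ell)$. Indeed, $t:=r/[(1+\delta)p]$ is at most $(x+\delta)/(1+\delta)$ by~\eqref{eq:floor}. If $t\le x$, then $D_i(p)\ge x\ge t$. Otherwise $x<t<1$, and quasi-regularity gives
\[
R_i(t)\ge\frac{1-t}{1-x}\,r\ge\frac r{1+\delta}=pt,
\]
so again $D_i(p)\ge t$.

Take an $L$-plan with prices at least $a$. Each paying representative $\ell$ of buyer $i$ then has a target $z_\ell:=y_\ell/[(1+\delta)p_\ell]\le\omega_\ell D_i(p_\ell)$. In the proof of Lemma~\ref{lem:stock}, offer buyer $i$ the price $p_\ell$ with probability $(1-\gamma)z_\ell/D_i(p_\ell)$. These probabilities sum to at most $\omega_1+\omega_2=1$, so one lottery gives her at most one offer. The rest of that proof, and of the proof of Proposition~\ref{prop:upper}, is unchanged.
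\end{proof}

\end{document}
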